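# Never continuously random reals: completeness and determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let NCRₙ be the set of reals that are not $n$-random for any continuous measure. We show that membership in NCR₁, known to be arithmetic for $\Delta^0_2$ reals, is $\Pi^1_1$-complete for $\Delta^0_3$ reals. The problems of which Turing degrees contain, or consist of, NCR₁ reals are $\Pi^1_1$-complete already below $\mathbf 0'''$. We also determine exactly how many iterates of the power set are needed to prove that NCRₙ is countable. Finally, we show that the relativized countability theorem of Reimann and Slaman is equivalent to determinacy for Borel games of finite rank.

## 1. Introduction

A real $X\in2^\omega$ is in $\mathrm{NCR}^A_n$ if, for every continuous probability measure $\mu$ and every representation $R$ of $\mu$, it fails a Martin-Löf $\mu$-test that is c.e. in $(R\oplus A)^{(n-1)}$. We omit $A=\emptyset$ and write NCR for $\mathrm{NCR}_1$.

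### Classifying NCR

Every NCR real is hyperarithmetic (Reimann and Slaman [RS15]). Every member of a countable $\Pi^0_1$ class is NCR (Kjos-Hanssen and Montalbán; see [RS15]), as is every real below an incomplete c.e. degree [BGMS]. Li and Reimann [LR] found NCR reals in every $n$-REA degree and every degree with a self-modulus.

Reimann and Slaman asked for a natural $\Pi^1_1$ norm on NCR and for its relation to the hyperarithmetic hierarchy. They settled the $\Delta^0_2$ case, showing that $\mathrm{NCR}\cap\Delta^0_2$ is arithmetic (see [MoSl]). Li and Reimann ask whether arithmeticity persists higher in the arithmetic hierarchy. They also propose classifying the degrees that consist of NCR reals, that contain one, and that contain none.

**Theorem A.** From an index for a nonempty computable tree $T\subseteq\omega^{<\omega}$ one can compute indices for reals $X_T\le_T\emptyset''$ and $X^*_T\le_T\emptyset'''$ such that:

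1. If $T$ is well-founded, then $X_T$ and all reals computable from $X_T^*$ are NCR.
2. If $T$ is ill-founded, then $X_T,X_T^*\notin\mathrm{NCR}$, and $X^*_T$ computes no noncomputable NCR real.

**Corollary A′.**

1. The index set of $\mathrm{NCR}\cap\Delta^0_3$ is $\Pi^1_1$-complete.
2. On indices of degrees below $\mathbf 0'''$, "consists of NCR reals" and "contains an NCR real" are $\Pi^1_1$-complete, and "contains no NCR real" is $\Sigma^1_1$-complete.
3. For every $\Pi^1_1$ norm on NCR, the ranks of the $\Delta^0_3$ members are cofinal.
4. Some $\Delta^0_3$ real is random for a continuous measure, but for no hyperarithmetic continuous measure.

So none of the three classes of degrees has a hyperarithmetic description. Moreover, no $\Pi^1_1$ norm on NCR is bounded in terms of hyperarithmetic level.

### The higher levels

Let $\mathrm{ZFC}^-$ be ZFC without Power Set, formulated with Collection and the well-ordering principle. Let $\mathrm{ZFC}^-_k$ add "$\mathcal P^k(\omega)$ exists".

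Reimann and Slaman [RS22] proved that $\mathrm{NCR}_n$ is countable by placing it inside a countable model of $\mathrm{ZFC}^-_{n+3}$. They also found a computable $G$ such that $\mathrm{ZFC}^-_k$ does not prove that $\mathrm{NCR}_{G(k)}$ is countable. We obtain the exact threshold and a reversal. Write $\mathrm{RS}_n$ for "$\mathrm{NCR}^A_n$ is countable for every $A$".

**Theorem B.**

1. $\mathrm{ZFC}^-_k$ proves that $\mathrm{NCR}_n$ is countable if and only if $n\le k+3$.
2. $\mathrm{ZFC}^-$ proves that for all $n\ge4$,
$$\mathrm{Det}(\boldsymbol\Sigma^0_n)\Rightarrow\mathrm{RS}_n\Rightarrow\mathrm{Det}(\boldsymbol\Sigma^0_{n-1}).$$
Hence, over $\mathrm{ZFC}^-$, the statement $\forall n\,\mathrm{RS}_n$ is equivalent to determinacy of all Borel games on $\omega$ of finite rank.

The connection also holds in the Turing degrees. Let $W_n$ be the set of indices of lightface $\Sigma^0_n$ games on $\omega$ won by player I.

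**Theorem C.** For $n\ge2$, $\mathrm{NCR}_n$ contains a real Turing equivalent to $W_n$, and all its members are computable from $W_{n+1}$. Thus a real is computable from a member of $\bigcup_n\mathrm{NCR}_n$ if and only if it is computable from some $W_n$.

### Conventions

We use the computable surjection $R\mapsto\mu_R$ from $2^\omega$ onto the probability measures given in [DM]. The representations of $\mu_R$ form a $\Pi^0_1(R)$ class, and there is a universal test uniformly in $R$.

Two standard facts hold relative to any oracle (see [RS22, §2]):

- For a $\Sigma^0_n$ class $S$, the relation $\mu_R(S)>q$ is uniformly $\Sigma^0_n(R)$.
- $n$-randomness can equivalently be defined by tests made of uniformly $\Sigma^0_n(R)$ classes.

For a binary string $\tau$, the output $\Phi_e^\tau$ is a finite binary string, computable from $(e,\tau)$ and monotone in $\tau$. We take $\Phi_0^\tau=\tau$.

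We write $J^Z(n)$ for the output of the $n$th oracle machine on input $n$, read as a binary string. For a finite oracle $\sigma$, the computation $J^\sigma(n)$ is limited to $|\sigma|$ steps.

## 2. Proof of Theorem A

### 2.1. A criterion for randomness

The following lemma is essentially known, by relativizing [KMS] and [Re]. We give a direct proof.

**Lemma 1.** Suppose $(\ell_n)$ is a $Z$-computable sequence and $J^Z(n)$ never converges to $Y{\restriction}\ell_n$. Then $Y\notin\mathrm{NCR}$.

*Proof.* Let $L$ be a strictly increasing $Z$-computable function with $L(0)=0$, to be specified below. Let $\mathcal R$ be the $\Pi^0_1(Z)$ class of those $R$ such that $\mu_R[\sigma]\le2^{-t}$ whenever $|\sigma|=L(t)$. All these measures are continuous.

Let $U^R$ be the level of the universal test with $\mu_R(U^R)\le1/2$, and put $V=\bigcap_{R\in\mathcal R}U^R$. Then $\mathrm{NCR}\subseteq V$. By compactness, $V$ is open and the relation $[\sigma]\subseteq V$ is $Z$-c.e.

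The *children* of a string of length $L(t)$ are its extensions of length $L(t+1)$. Inductively, call such a string $\sigma$ *big* if $[\sigma]\subseteq V$ or $\sigma$ has two big children. Bigness is $Z$-c.e., uniformly in an index for $L$.

The empty string is not big. Otherwise its derivation would give a subtree with two children at every node and all paths in $V$. The uniform measure on that subtree has a representation in $\mathcal R$ and gives $V$ measure 1, which is impossible.

From $\sigma$ and an index for $L$, compute an index $n_\sigma$ for the following $Z$-machine: on input $n$, search for a big child of $\sigma$ and output its first $\ell_n$ bits. By the recursion theorem, choose $L$ so that $L(t+1)\ge\ell_{n_\sigma}$ whenever $|\sigma|=L(t)$.

If $Y\in V$, then for some $t$ the string $\sigma=Y{\restriction}L(t)$ is not big but $Y{\restriction}L(t+1)$ is. The latter is the only big child of $\sigma$. So $J^Z(n_\sigma)=Y{\restriction}\ell_{n_\sigma}$, a contradiction. ∎

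### 2.2. Small sets

Fix $T$. We use a variant of the Schreier families of [AA]. For $a\in T$, define a family $S_a$ of finite subsets of $\omega$ by recursion on cardinality. A set $F$ is in $S_a$ if either

- $|F|\le1$, or
- for some $i\le\min F$ with $a^\frown i\in T$, the set $F\setminus\{\min F\}$ is a union of at most $\min F$ members of $S_{a^\frown i}$.

These families are uniformly computable. By induction on cardinality, they are closed under subsets. Let $S_a^N$ consist of the unions of at most $N$ members of $S_a$. Then
$$F\in S^N_{a^\frown i}\ \text{ and }\ \min F\ge\max(i,N)\quad\Longrightarrow\quad F\in S_a.\tag{1}$$

Let $K$ be the computable tree of binary strings $\rho$ with $\{i:\rho(i)=1\}\in S_\emptyset$. It is closed under appending zeros.

**Lemma 2.** If $T$ is well-founded, then $K$ has only countably many paths.

*Proof.* We show by induction on the rank of $a$ that no infinite set has all its finite subsets in $S_a$. Suppose $A$ does. A single $i\le\min A$ witnesses membership in $S_a$ for infinitely many initial segments of $A$. By König's lemma, $A\setminus\{\min A\}$ is a finite union of sets all of whose finite subsets lie in $S_{a^\frown i}$. One of these sets is infinite, contrary to the induction hypothesis.

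Hence every path of $K$ has only finitely many ones. ∎

### 2.3. Predicting computations

We build $X_T$ and $X_T^*$ by one construction, with the following settings.

| Real | Oracle $O$ | Family $\mathcal H$ | Functionals used |
|---|---|---|---|
| $X_T$ | $\emptyset''$ | the functions $i\mapsto i+c$ | $\Phi_0$ only |
| $X_T^*$ | $\emptyset'''$ | all total computable functions | all $\Phi_e$ |

A *block* is a finite sequence $\sigma=((i_n,\ell_n))_{n<|\sigma|}$ of pairs of numbers with $i_0<i_1<\cdots$. Its *support* is $\{i_n:n<|\sigma|\}$. It *respects* $h$ if $i_n\ge h(0)$ and $\ell_n\ge h(i_n)$ for all $n$.

A *pattern* for $\sigma$ is a partial function $\pi$ on $\{n:n<|\sigma|\}$ such that $\pi(n)$, when defined, is a binary string of length $\ell_n$. Each block has finitely many patterns. An extension $\sigma u$ *realizes* $\pi$ if $J^{\sigma u}(n)=\pi(n)$ for all $n\in\operatorname{dom}\pi$.

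**Lemma 3.** Given a block $\sigma$ and $a\in T$, the oracle $O$ can find a pattern $\pi$, a number $N\ge1$ and an index for some $g\in\mathcal H$ such that:

- **(P1)** For every $h\in\mathcal H$ there is a nonempty block $u$ respecting $h$, with support in $S_a^N$, such that $\sigma u$ realizes $\pi$.
- **(P2)** If $v$ is a nonempty block respecting $g$, with support in $S_a^{N+1}$, then $\sigma v$ realizes no pattern for $\sigma$ properly extending $\pi$.

*Proof.* Statement (P1) is $\Pi^0_2$ in the first setting and $\Pi^0_3$ in the second, so $O$ decides it. It holds for $(\pi,N)=(\emptyset,1)$.

As long as it holds for some $(\pi',N+1)$ with $\pi'\supsetneq\pi$, replace $(\pi,N)$ by that pair. This stops after at most $|\sigma|$ steps.

For each $\pi'\supsetneq\pi$, now use $O$ to find a member of $\mathcal H$ witnessing the failure of (P1) for $(\pi',N+1)$. Let $g\in\mathcal H$ majorize these finitely many functions. ∎

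### 2.4. The construction

Fix $m\le_T O$ such that every function majorizing $m$ computes $O$. The sum of the settling-time functions of the successive jumps up to $O$ has this property.

**Splitting trees.** For a string $\tau$ and a finite set $E$ of indices, the procedure $\mathrm{Split}(\tau,E)$ starts with the pair $(\tau0,\tau1)$. For each nonzero $e\in E$ in turn, it updates the current pair $(\alpha,\beta)$ by two searches:

1. Search for $\alpha',\alpha''\supseteq\alpha$ with incompatible $\Phi_e$-outputs.
2. Search for $\beta'\supseteq\beta$ whose $\Phi_e$-output is at least as long as both.

It then replaces $\beta$ by $\beta'$, and $\alpha$ by one of $\alpha',\alpha''$ whose output is incompatible with that of $\beta'$.

If the procedure halts, the resulting strings have incompatible $\Phi_e$-outputs for every $e\in E$. If a search for $e$ above a string $\eta$ never ends, then $\Phi_e^X$ is finite or computable for every $X\supset\eta$.

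Define a partial computable map $Q=Q_{\tau,E}$ by $Q(\emptyset)=\tau$ and
$$(Q(\rho0),Q(\rho1))=\mathrm{Split}(Q(\rho),E)\qquad(\rho\in K).$$
By induction, whenever $Q(\rho)$ is defined,
$$|\Phi_e^{Q(\rho)}|\ge|\rho|\qquad(e\in E).\tag{2}$$

**Bookkeeping.** Computably list, without repetition, all pairs $(e_r,b_r)$ of an index and a nonempty sequence in $\omega^{<\omega}$. Arrange that $e_r\le r$ and that $(e,a)$ precedes $(e,a^\frown i)$ for nonempty $a$.

For each $e$ we attach blocks $\sigma_a$ to nodes $a\in T$, suppressing $e$ from the notation. Let $\pi_a,N_a,g_a$ be the output of Lemma 3 for $(\sigma_a,a)$. The block $\sigma_\emptyset$ is empty, so $N_\emptyset=1$.

**Stages.** Start with $\tau_0=\emptyset$ and $E_0=\{0\}$. At stage $j$ put $Q=Q_{\tau_j,E_j}$. The oracle $O$ decides which of two cases applies.

*Failure stage.* For some $\rho\in K$, $Q(\rho)$ is defined but $\mathrm{Split}(Q(\rho),E_j)$ does not halt. Choose such a $\rho$ as $\rho_j$. Let $c_j\ge1$ be the number of the search that never ends, and say it is a search for $e$ above $\eta$. Put $\tau_{j+1}=\eta$ and $E_{j+1}=E_j\setminus\{e\}$.

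*Working stage.* Otherwise, let $r$ be the number of earlier working stages. We choose $\rho_j\in K$ with $|\rho_j|>m(r)$, as described next, and put $\tau_{j+1}=Q(\rho_j)$ and $c_j=0$. In the first setting $E_{j+1}=\{0\}$. In the second, $E_{j+1}=E_j\cup\{r+1\}$.

Write $(e,b)=(e_r,b_r)$. If $e\notin E_j$ or $b\notin T$, let $\rho_j$ be a sufficiently long string of zeros.

Otherwise let $a$ be the parent of $b$. The block $\sigma_a$ is already defined, by the ordering of the list and because removed indices never return. Choose $h\in\mathcal H$ such that:

- **(i)** $h(x)\ge|\Phi_e^{Q(\rho d)}|$ for all $\rho\in K$ of length $x$ and all $d<2$;
- **(ii)** $h\ge g_{a'}$ for all $a'\subseteq a$;
- **(iii)** $h(0)$ exceeds $N_a$, all entries of $a$, and all elements of the support of $\sigma_a$.

This is possible in the first setting because there $Q(\rho)=\tau_j\rho$.

Take $u$ as in (P1) for $(\sigma_a,a)$ and $h$, and set $\sigma_b=\sigma_au$. This determines $\pi_b$. By (iii) and repeated use of (1), the support of $u$ lies in $S_\emptyset$.

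Define $\rho_j$ bit by bit. Write 0 except at positions $i_n$ where $(i_n,\ell_n)$ is an entry of $\sigma_b$ belonging to $u$ and $\pi_b(n)$ is defined.

At such a position, let $\rho$ be the string built so far. The strings $\Phi_e^{Q(\rho0)}$ and $\Phi_e^{Q(\rho1)}$ are incompatible, and by (i) they have length at most $\ell_n$. So we can choose the next bit to make the output incompatible with $\pi_b(n)$.

After passing the support of $u$, pad with zeros until the length exceeds $m(r)$. All ones lie in the support of $u$, so $\rho_j\in K$.

Let $X=\bigcup_j\tau_j$. At most $r+1$ indices are introduced before working stage number $r$, and each failure removes one. Thus
$$\text{working stage number }r\text{ occurs at a stage }j\le2r+1.\tag{3}$$
In particular $X$ is infinite, and $X\le_TO$ uniformly in $T$.

### 2.5. The ill-founded case

Let $e$ be an index that is introduced and never removed. This includes $e=0$ and, in the second setting, every $e$ for which $\Phi_e^X$ is a noncomputable real. By (2), $Y=\Phi_e^X$ is infinite. We show $Y\notin\mathrm{NCR}$.

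Let $\emptyset=a_0\subset a_1\subset\cdots$ be a path through $T$. Write $\sigma_t,\pi_t,N_t,g_t$ for the data attached to $(e,a_t)$, and write $\sigma_{t+1}=\sigma_tu_t$. Put
$$Z=\bigcup_t\sigma_t=((i_n,\ell_n))_{n\in\omega}.$$

We claim that for $1\le t\le r$, the support of $u_t\cdots u_r$ lies in both $S_{a_t}^{N_t+1}$ and $S_{a_{t-1}}$. Use downward induction on $t$. The support of $u_t$ is in $S_{a_t}^{N_t}$, and that of the possibly empty block $u_{t+1}\cdots u_r$ is in $S_{a_t}$. This gives the first assertion. The second follows from (1) and (iii).

Suppose $J^Z(n)=Y{\restriction}\ell_n$. Let $t\ge1$ be least with $n<|\sigma_t|$. For large $r$, this computation converges with oracle $\sigma_tv$, where $v=u_t\cdots u_r$.

The block $v$ respects $g_t$ by (ii), and its support is in $S_{a_t}^{N_t+1}$ by the claim. Also $\sigma_tv$ realizes $\pi_t$, since $\sigma_tu_t$ does. So (P2) forces $n\in\operatorname{dom}\pi_t$ and $\pi_t(n)=Y{\restriction}\ell_n$.

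But when $\sigma_t$ was defined, we made $Y$ incompatible with $\pi_t(n)$. So there is no such $n$, and Lemma 1 gives $Y\notin\mathrm{NCR}$.

### 2.6. The well-founded case

This part develops the padding idea of [LR]. Computable reals are NCR, so let $Y=\Phi_e^X$ be a noncomputable real, with $e=0$ in the first setting. Then $e\in E_j$ for all $j$ beyond some $j_0$. Suppose $Y$ is random for a continuous measure $\mu$ with representation $R$.

Put $w(l)=\max_{|\sigma|=l}\mu[\sigma]$. This function is $R$-computable and tends monotonically to 0. The set of paths of $K$ is compact and, by Lemma 2, countable. So, given $q$, a search using $R$ finds a finite set of strings $C_q$ and a number $s(q)$ such that

- $\sum_{\rho\in C_q}w(|\rho|)<2^{-q}$, and
- every member of $K$ of length $s(q)$ extends a member of $C_q$.

Let $p_j\in\omega$ code the history $((\rho_t,c_t))_{t<j}$. There is a partial computable function, needing no oracle, that recovers $(\tau_j,E_j)$ from $p_j$. Thus there are uniformly partial computable maps $Q_p$, for $p\in\omega$, such that $Q_{p_j}$ is the map used at stage $j$.

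Let $U_c$ be the union of the cylinders $[\Phi_e^{Q_p(\rho)}]$, taken over all $p$ and all $\rho\in C_{p+c+1}$ for which $Q_p(\rho)$ is defined and $|\Phi_e^{Q_p(\rho)}|\ge|\rho|$. These sets are uniformly $\Sigma^0_1(R)$, and
$$\mu(U_c)\le\sum_p2^{-p-c-1}=2^{-c}.$$

Fix $c$ with $Y\notin U_c$. At both kinds of stage, $\rho_j\in K$ and $Q_{p_j}(\rho_j)\subset X$. Together with (2), this gives
$$|\rho_j|<s(p_j+c+1)\qquad(j>j_0).$$

Since $c_t\le2(t+1)$, bounds on $|\rho_0|,\dots,|\rho_{j-1}|$ yield an explicit finite list of candidates for $p_j$. By recursion, $R$ therefore computes a nondecreasing $f$ with $f(j)\ge|\rho_j|$ for all $j$.

By (3), $f(2r+1)>m(r)$ for all $r$. Hence $R\ge_TO\ge_TY$, which is impossible because $Y$ is $R$-random for a continuous measure. This proves Theorem A. ∎

### 2.7. Proof of Corollary A′

NCR is $\Pi^1_1$, and well-foundedness of computable trees is $\Pi^1_1$-complete. Quantifiers over a Turing degree are number quantifiers. Parts 1 and 2 follow.

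For part 3, suppose every $\Delta^0_3$ member of NCR has rank at most that of some $Y\in\mathrm{NCR}$. The members of rank at most that of $Y$ form a $\Delta^1_1(Y)$ set, and $Y$ is hyperarithmetic. The index set in part 1 would then be $\Delta^1_1$, a contradiction.

For part 4, suppose a $\Delta^0_3$ real $X$ is random for a measure with a hyperarithmetic representation $R_0$. The representations of that measure for which $X$ avoids a suitable fixed level of the universal test form a nonempty $\Pi^0_1(R_0\oplus X)$ class. So a hyperarithmetic representation witnesses the randomness of $X$.

The class $\Pi^1_1$ is closed under existential quantification over hyperarithmetic reals. If part 4 failed, the complement of the index set in part 1 would therefore be $\Pi^1_1$, a contradiction. ∎

## 3. Determinacy bounds NCRₙ

We use a form of Davis's perfect set game [Da] in which player II must also name her opponent's strategy.

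**Proposition 4.** For every $n\ge1$ and $A$ there is a $\Sigma^0_n(A)$ game such that player I has no winning strategy, and every winning strategy for II computes every member of $\mathrm{NCR}_n^A$.

*Proof.* In round $i$, player I plays a pair $(s_i^0,s_i^1)$ of incompatible binary strings. Player II replies with a bit $b_i$ and a number $z_i$. The run *produces* the real $s_0^{b_0}s_1^{b_1}\cdots$.

Read $Z=(z_i)$ as a code for a strategy for I. Player II wins if both of the following hold:

- I's moves in the run follow $Z$.
- The sequence $b=(b_i)$ avoids the level of measure at most $1/2$ of the universal Lebesgue test relative to $(Z\oplus A)^{(n-1)}$.

This condition is $\Pi^0_n(A)$. Player II defeats any given strategy by playing its code and a suitable $b$.

For fixed $Z$, let $F_Z(b)$ be the real produced when I follows $Z$ and II plays $(b,Z)$. Then $F_Z$ is a total $Z$-computable injection. The image of Lebesgue measure under $F_Z$ is continuous and has a $Z$-computable representation. Tests for that measure pull back along $F_Z$. So a run won by II produces a real outside $\mathrm{NCR}_n^A$.

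Let $\tau$ be a winning strategy for II. Consider a position $p$ consistent with $\tau$, with I to move, and let $t_p$ be the string produced so far. Let $P_p$ be the set of $X\supset t_p$ such that, for every move $(s^0,s^1)$ of I, the bit $d$ chosen by $\tau$ satisfies $t_ps^d\not\subset X$.

The set $P_p$ is a $\Pi^0_1(\tau)$ class. It has at most one element: given two, I could play incompatible strings leading along each of them. So any element of $P_p$ is computable from $\tau$.

If $X$ belongs to no $P_p$, then I can play against $\tau$ so as to produce $X$. In that case $X\notin\mathrm{NCR}^A_n$. ∎

## 4. A criterion for non-randomness

Our lower bounds rest on the fact that few players in a tournament can beat almost all the others.

**Lemma 5.** Let $n\ge2$, and let $D$ be a $\Sigma^0_n(A)$ relation on $2^\omega$. Suppose that for all but countably many $Y$, $D(X,Y)$ holds and $D(Y,X)$ fails. Then $X\in\mathrm{NCR}^A_n$.

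*Proof.* Write $D(Y,Y')$ as $\exists m\,P(m,Y,Y')$, with $P$ in $\Pi^0_{n-1}(A)$. Define
$$Y\succ Y'\iff\exists m\,\bigl(P(m,Y,Y')\wedge\forall m'\le m\ \neg P(m',Y',Y)\bigr).$$
This relation is asymmetric and $\Sigma^0_n(A)$, and $X\succ Y$ for all but countably many $Y$.

Let $R$ represent a continuous measure $\mu$. For rational $\varepsilon>0$, put
$$V_\varepsilon=\{Y:\mu\{Y':Y\succ Y'\}>1-\varepsilon\}.$$
These classes are uniformly $\Sigma^0_n(R\oplus A)$ and contain $X$. With $v=\mu(V_\varepsilon)$, Fubini's theorem and asymmetry give
$$v(v-\varepsilon)\le(\mu\times\mu)\{(Y,Y')\in V_\varepsilon^2:Y\succ Y'\}\le v^2/2.$$
Thus $v\le2\varepsilon$, and the classes $V_\varepsilon$ yield a test covering $X$. ∎

## 5. Proof of Theorem B

We use Martin's level-by-level form of Borel determinacy ([Ma75], [Ma, Ch. 2]; see also [Ha]). The case $k=0$ is Davis's theorem.

**(M)** $\mathrm{ZFC}^-_k$ proves $\mathrm{Det}(\boldsymbol\Sigma^0_{k+3})$, uniformly in $k$.

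Let KP include Infinity and the full Foundation scheme. We also use two standard facts about constructibility from a real $B$ (see [Ba]). The first follows from the truncation lemma, and the second from condensation.

**(L1)** If the standard ordinals of an $\omega$-model of $\mathrm{KP}+V=L[B]$ have order type $\gamma$, then $L_\gamma[B]$ is admissible and is the union of the model's standard levels.

**(L2)** If an admissible $L_\gamma[B]$ has at least $k+1$ uncountable cardinals, and $\kappa$ is its $\aleph_{k+1}$, then $L_\kappa[B]\models\mathrm{ZFC}^-_k$.

All structures below have a constant for $B$. Call $\alpha>\omega$ *good* if $L_\alpha[B]$ is admissible and each of its elements is definable without parameters. Lemmas 5–7 are theorems of $\mathrm{ZFC}^-$.

The next proof adapts the comparison of $\omega$-models in the lower bounds for determinacy due to Friedman [Fr] and Martin [Ma]. Reimann and Slaman [RS22] first used codes for levels of $L$ as non-random reals.

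**Lemma 6.** Suppose no level of $L[B]$ satisfies $\mathrm{ZFC}^-_k$. If $\alpha$ is good, then $\mathrm{Th}(L_\alpha[B])\in\mathrm{NCR}^B_{k+4}$.

*Proof.* The theory $\mathrm{KP}+V=L[B]$ has definable Skolem functions. So each completion $Y$ has a pointwise definable term model $M_Y$, whose elementary diagram is uniformly computable from $Y$.

Call $Y$ a *$B$-theory* if it is such a completion, $M_Y$ is an $\omega$-model, and the constant denotes $B$. This condition is $\Pi^0_2(B)$.

**Matching ordinals.** Let $Y,Y'$ be $B$-theories. A *parameter* $p$ consists of ordinals
$$\omega=a_0\le\dots\le a_k\ \text{ of }M_Y,\qquad \omega=b_0\le\dots\le b_k\ \text{ of }M_{Y'}.$$
We identify each ordinal with its set of predecessors in its model.

Let $I_0\subseteq a_0\times b_0$ pair equal natural numbers. Given $I_j\subseteq a_j\times b_j$, define a relation $I_j^+$ between the ordinals of the two models. We put $\xi\,I_j^+\,\eta$ if both are zero, or if there are surjections $f:a_j\to\xi$ in $M_Y$ and $g:b_j\to\eta$ in $M_{Y'}$ such that
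$$f(u)<f(u')\iff g(v)<g(v')\qquad\text{whenever }u\,I_j\,v\text{ and }u'\,I_j\,v'.$$
For $j<k$, put $I_{j+1}=I_j^+\cap(a_{j+1}\times b_{j+1})$.

If $I_j$ has domain $a_j$ and range $b_j$, then $\xi\,I_j^+\,\eta$ implies that $\xi$ and $\eta$ are order-isomorphic. Indeed, $\{(f(u),g(v)):u\,I_j\,v\}$ is an isomorphism.

Call $p$ *valid* if $I_k$ has domain $a_k$ and range $b_k$. Call an ordinal of either model *$p$-matched* if $I_k^+$ relates it to an ordinal of the other. These notions are symmetric in the two models.

Quantifiers over the models are number quantifiers. By induction, $I_j$ is $\Sigma^0_{j+1}$ and $I_j^+$ is $\Sigma^0_{j+2}$ in $Y\oplus Y'$. So validity is $\Pi^0_{k+2}$, and being $p$-matched is $\Sigma^0_{k+2}$.

**The relation $D$.** Let $\mathrm{Cut}(Y,Y')$ say that for some valid $p$, one of the following holds:

- All ordinals of $M_Y$ are $p$-matched.
- Some ordinal $a$ of $M_Y$ has all its predecessors $p$-matched, but is not $q$-matched for any valid $q$.

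Once $p$ and $a$ are fixed, these conditions are $\Pi^0_{k+3}$. Thus Cut is $\Sigma^0_{k+4}$.

Write $Y\lhd Y'$ if, for some ordinal $a>\omega$ of $M_{Y'}$, $Y$ is the theory that $M_{Y'}$ assigns to its level $L_a[B]$. This relation is $\Sigma^0_2$.

Let $D(Y,Y')$ say that $Y$ is a $B$-theory and one of the following holds:

- $Y'$ is not a $B$-theory.
- $Y\lhd Y'$.
- $Y'\lhd Y$ fails and $\mathrm{Cut}(Y,Y')$ holds.

Then $D$ is $\Sigma^0_{k+4}(B)$.

**Verification.** Let $X=\mathrm{Th}(L_\alpha[B])$, so $M_X\cong L_\alpha[B]$. Let $Y$ be any real other than the countably many theories of levels $L_\xi[B]$ with $\omega<\xi\le\alpha$. By Lemma 5, it suffices to show that $D(X,Y)$ holds and $D(Y,X)$ fails.

This is immediate if $Y$ is not a $B$-theory, so assume it is one. By the choice of $Y$, $Y\lhd X$ fails. Let $\gamma$ be the order type of the standard ordinals of $M_Y$. If $\gamma>\alpha$, then $X\lhd Y$, and we are done.

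Suppose $\gamma\le\alpha$. Then $M_Y$ is ill-founded, and both models contain the admissible set $L_\gamma[B]$ as an initial part. Since $M_X$ is well-founded, a valid parameter matches only standard ordinals below $\gamma$, in either model.

One valid parameter matches all of these ordinals. By (L2) and our hypothesis, the infinite cardinals of $L_\gamma[B]$ are $\omega=\kappa_0<\dots<\kappa_r$ with $r\le k$. Take $a_j=b_j=\kappa_{\min(j,r)}$.

Every nonzero ordinal below $a_{j+1}$ is a surjective image of $a_j$ in $L_\gamma[B]$. By induction, each $I_j$ is therefore the identity on $a_j$. Likewise, every nonzero $\xi<\gamma$ is a surjective image of $a_k$ in $L_\gamma[B]$, so it is matched.

Hence $\mathrm{Cut}(X,Y)$ holds, by its first clause if $\gamma=\alpha$ and with $a=\gamma$ otherwise.

On the other hand, $\mathrm{Cut}(Y,X)$ fails. Its first clause fails because $M_Y$ has nonstandard ordinals. For the second, an ordinal of $M_Y$ whose predecessors are all matched is standard, so the parameter just described matches it.

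Thus $D(X,Y)$ holds and $D(Y,X)$ fails. ∎

**Lemma 7.** Suppose no level of $L[B]$ satisfies $\mathrm{ZFC}^-_k$, and $\mathrm{NCR}^B_{k+4}$ is countable. Then some countable ordinal is uncountable in $L[B]$.

*Proof.* Good ordinals are countable, and distinct good ordinals have distinct theories. By Lemma 6, their supremum $\delta$ is countable.

Suppose $\delta$ is countable in $L[B]$. Let $\alpha>\delta$ be least such that $L_\alpha[B]$ satisfies KP and "$\delta$ is countable". Goodness of smaller ordinals is absolute to $L_\alpha[B]$, so $\delta$ is definable there.

The definable elements of $L_\alpha[B]$ form an elementary substructure. It contains $\delta$ and an enumeration of $\delta$, hence every ordinal below $\delta$. By condensation and the minimality of $\alpha$, its transitive collapse is $L_\alpha[B]$. So $\alpha$ is good, contradicting $\alpha>\delta$. ∎

**Proof of Theorem B(1).** If $n\le k+3$, then (M) and Proposition 4 show in $\mathrm{ZFC}^-_k$ that a single real computes every member of $\mathrm{NCR}_n$. So that set is countable.

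For the converse, let $\beta$ be least with $L_\beta\models\mathrm{ZFC}_k^-$. In this model $V=L$ holds, and no level of $L$ satisfies $\mathrm{ZFC}_k^-$. By Lemma 7, the model satisfies "$\mathrm{NCR}_{k+4}$ is not countable". The sets $\mathrm{NCR}_n$ increase with $n$, which gives the result for all $n\ge k+4$. ∎

**Proof of Theorem B(2).** The first implication follows from Proposition 4. For the second, write $n=k+4$ and assume $\mathrm{RS}_n$. We claim that every real $A$ belongs to a transitive set model of $\mathrm{ZFC}_k^-$.

Suppose $A$ does not. Then Lemma 7 applies to every $B\ge_TA$, so $\omega_1^{L[B]}$ exists and is countable. Put $B_0=A$. Given $B_j$, put $\delta_j=\omega_1^{L[B_j]}$, and let $B_{j+1}$ be the join of $B_j$ with a real coding $\delta_j$.

Then $\delta_0<\dots<\delta_k$ are uncountable cardinals of $L[A]$. Applying (L2) to an admissible $L_\gamma[A]$ with $\gamma>\delta_k$ gives a transitive model of $\mathrm{ZFC}_k^-$ containing $A$. This contradiction proves the claim.

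Now take a $\Sigma^0_{k+3}(A)$ game. By (M), it has a winning strategy in such a model. Being a winning strategy is a $\Pi^1_1$ property, so by Mostowski absoluteness the strategy really is winning. ∎

## 6. Proof of Theorem C

Fix $n\ge2$. Let $(A_e)$ enumerate the $\Sigma^0_n$ subsets of $\omega^\omega$, and put $W=W_n=\{e:\text{I wins }A_e\}$.

The class $\Sigma^0_n$ has the scale property. The second and third periodicity theorems [Mo, §§6D–6E] therefore give the following facts.

**(G1)** There are a map $e\mapsto|e|$ from $W$ to the ordinals and a computable function $c$ such that, for $e\in W$,
$$c(e,e')\in W\iff e'\notin W\ \text{ or }\ |e|<|e'|.$$

**(G2)** There is a computable function $s$ such that, for $e\in W$, the set $\{(p,m):s(e,p,m)\in W\}$ is the graph of a winning strategy $\sigma_e$ for I in $A_e$.

### Upper bound

By determinacy, II wins the game of Proposition 4 with $A=\emptyset$. Her payoff set is $\Sigma^0_{n+1}$. Exchange the players and apply (G2) at level $n+1$. This gives her a winning strategy computable from $W_{n+1}$, and that strategy computes every member of $\mathrm{NCR}_n$.

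### Lower bound

For $e\ne e'$, define a *duel* between an $e$-player and an $e'$-player, who build two runs $x$ and $y$. The $e$-player acts as I in $x$ and as II in $y$. The opponent has the other roles. Naming the indices so that $e<e'$, the moves alternate in the order
$$x_0;\quad(x_1,y_0);\quad(y_1,x_2);\quad(x_3,y_2);\quad\dots$$

Write $A_e=\bigcup_mA_{e,m}$, with the $A_{e,m}$ uniformly $\Pi^0_{n-1}$. The $e$-player's *target* is
$$\exists m\,\bigl(x\in A_{e,m}\wedge\forall m'\le m\ \ y\notin A_{e',m'}\bigr).$$
The opponent's target is symmetric. The two targets are disjoint $\Sigma^0_n$ sets.

For any $e\ne e'$, compute an index $d(e,e')$ for the game in which player I, acting as the $e$-player, tries to reach his target. Insert a dummy first move if necessary. If $e\in W$ and $e'\notin W$, then $d(e,e')\in W$: the $e$-player combines a winning strategy for I in $A_e$ with one for II in $A_{e'}$.

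Regard $Y\in\omega^\omega$ as coding, bijectively, a set $W^Y\subseteq\omega$ and a sequence $(\sigma_e^Y)$ of strategies for I. Identify $\omega^\omega$ computably with the infinite subsets of $\omega$. This omits only countably many reals, so Lemma 5 applies to relations on $\omega^\omega$.

Call $Y$ *coherent* if the following $\Pi^0_1$ conditions hold:

- If $e\in W^Y$ and $e'\notin W^Y$, then $c(e,e')\in W^Y$.
- If $e\in W^Y$, then $s(e,p,\sigma_e^Y(p))\in W^Y$ for all positions $p$ with I to move.
- If $e\notin W^Y$, then $\sigma_e^Y$ is constantly zero.

Let $X$ code $W$, the strategies $\sigma_e$ for $e\in W$, and zero strategies elsewhere. Then $X$ is coherent and $X\equiv_TW$.

Only countably many coherent $Y$ satisfy $W^Y\subseteq W$. Indeed, the first condition and (G1) make $W^Y$ an initial segment of $W$ under the norm. The other two conditions and (G2) then determine $Y$ from $W^Y$.

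Let $D(Y,Y')$ say that $Y$ is coherent and one of the following holds:

- $Y'$ is incoherent.
- $W^Y\subsetneq W^{Y'}$.
- Both $e=\min(W^Y\setminus W^{Y'})$ and $e'=\min(W^{Y'}\setminus W^Y)$ exist, and $\sigma^Y_{d(e,e')}$ reaches its target in the duel against $\sigma^{Y'}_{d(e',e)}$.

This relation is $\Sigma^0_n$. Take any $Y$ outside the countable set just described. If $Y$ is incoherent or $W\subsetneq W^Y$, then $D(X,Y)$ holds and $D(Y,X)$ fails.

Otherwise $W$ and $W^Y$ are incomparable, and $D(X,Y)$ and $D(Y,X)$ refer to the same run of the same duel. In it, $X$ uses a winning strategy. Since the targets are disjoint, again $D(X,Y)$ holds and $D(Y,X)$ fails.

By Lemma 5, $X\in\mathrm{NCR}_n$. ∎

## 7. Remaining questions

Corollary A′(3) applies to every $\Pi^1_1$ norm on NCR, but we do not single out a preferred one. We also leave open whether Corollary A′(2) holds below $\mathbf 0''$, and whether $\mathrm{RS}_n$ implies $\mathrm{Det}(\boldsymbol\Sigma^0_n)$ for each individual $n\ge4$.
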